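\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{latexsym, amsmath, amsfonts, amsthm, amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{fact}[theo]{Fact}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{example}[theo]{Example}
\newtheorem{defi}{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\matp}{\mathcal M_d(\R)^+}
\newcommand{\curv}{\mathbf{\Theta}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1 , #2\rangle}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\re}{Re}

\title[Higher order Brascamp--Lieb inequalities]{On sharp higher order Brascamp--Lieb and Pr\'ekopa inequalities for matrix-valued weights}
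\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Cordero-Erausquin's Brascamp--Lieb inequality for matrix weights is the first of a sequence of inequalities, with optimal coefficients, in which the variance is replaced by an average of errors of polynomial approximation. We deduce a comparison of the whole spectrum with the Gaussian one, and a Pr\'ekopa theorem for weights that need not be jointly log-concave.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This note takes up Cordero-Erausquin's work~\cite{CE} on log-concave functions with values in the cone $\matp$ of symmetric positive definite $d\times d$ matrices. We determine what the variance inequality proved there becomes when constants are replaced by polynomials of arbitrary degree.

A $C^2$ function $g:\R^n\to\matp$ has a curvature operator $\curv^g$, which equals $\Hess\log g$ when $d=1$, and $g$ is called N-log-concave (N for Nakano) if $\curv^g\preceq0$. The definitions are recalled in \S2. Raufi extended Pr\'ekopa's theorem to this class.

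\begin{theo}[Raufi~\cite{R}; see also \cite{CE,DHJ,DZ}]\label{raufi}
Let $g:\R^{n_0+n_1}\to\matp$ be N-log-concave, with $g(t,\cdot)$ integrable for every $t\in\R^{n_0}$. If $\alpha(t)=\int_{\R^{n_1}}g(t,y)\,dy$ is $C^2$, then $\alpha$ is N-log-concave.
\end{theo}

For $F:\R^n\to\R^d$ in $L^2(g)$ and $m\geq 0$, put
$$E_m(F):=\inf_{\deg P\le m}\int_{\R^n}\ip{g(F-P)}{F-P}\,dx ,$$
where $P$ runs over $\R^d$-valued polynomials. Thus $E_0$ is the variance. Cordero-Erausquin derived Theorem~\ref{raufi} from a matrix form of the inequality of Brascamp and Lieb~\cite{BL}: if $g$ is N-log-concave and integrable, and $F\in L^2(g)$ is $C^1$, then
\begin{equation}\label{BL}
E_0(F)\le\int_{\R^n}\ip{(-\curv^g)^{-1}\nabla F}{\nabla F}_g\,dx .
\end{equation}
This is \cite[Theorem 4]{CE}, and it is the case $k=0$ of our main result.

\begin{theo}\label{main}
Let $g:\R^n\to\matp$ be an integrable $C^2$ function with $-\curv^g\succeq\kappa$ for some $\kappa\ge0$. For every integer $k\ge0$ and every $C^1$ function $F\in L^2(g)$,
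\begin{equation}\label{HBL}
\frac{E_0(F)+E_1(F)+\dots+E_k(F)}{k+1}\le\int_{\R^n}\ip{(-\curv^g+k\kappa)^{-1}\nabla F}{\nabla F}_g\,dx .
\end{equation}
\end{theo}

For $\kappa>0$, multiplying by $(k+1)\kappa$ and letting $k\to\infty$ gives
\begin{equation}\label{sum}
\kappa\sum_{m=0}^\infty E_m(F)\le\int_{\R^n}|\nabla F|_g^2\,dx ,
\end{equation}
whereas \eqref{BL} yields only the first term of the series. For the weight $e^{-\kappa|x|^2/2}\,\id$, inequality~\eqref{sum} is an equality for every $F$.

The coefficients in Theorem~\ref{main} are optimal for all $n,d,k,\kappa$: if a combination $\sum c_mE_m(F)$ with $c_m\ge0$ is always bounded by the right-hand side of~\eqref{HBL}, then it is bounded by the left-hand side (Proposition~\ref{opt}). In particular, $\kappa>0$ is needed for any gain of this form over~\eqref{BL}. The hypothesis cannot be relaxed to a curvature bound along lines, since no Poincar\'e inequality with a uniform constant survives in that case (Example~\ref{griffiths}).

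Let us situate these results. Since~\cite{CE}, Deng and Zhang~\cite{DZ} have characterized N-log-concavity by estimates of type~\eqref{BL}. The theory has been extended to group actions~\cite{DHJ} and to flat bundles over manifolds~\cite{HJQ}, and it appears in work on the matrix Spencer problem~\cite{BK}. We know of no earlier estimate of $E_m$, $m\ge1$, that improves on~\eqref{BL} when $d>1$.

More is known when $d=1$. The bound of $E_1(F)$ by the right-hand side of~\eqref{HBL} with $k=1$ comes from the argument of Cordero-Erausquin, Fradelizi and Maurey~\cite{CFM}; see~\cite{CLR} for its even form, its history and recent variants. E.~Milman~\cite{M} compared all eigenvalues with the Gaussian ones by means of Caffarelli's contraction theorem. Curvature estimates for derivatives of every order are central in the work of Balasubramanian and Kasiviswanathan~\cite{BaK} on the Poincar\'e constant. Closest to~\eqref{sum}, Bizeul and Klartag, who studied the decay of $E_m$ in~\cite{BiK}, have announced that uniformly log-concave measures admit polynomial approximation at the Gaussian rate. We know this announcement only through~\cite[Appendix A]{LMV}. We make no claim to the scalar bound $(m+1)\kappa E_m(F)\le\int|\nabla F|^2g$, and their work may also overlap with the scalar cases of~\eqref{sum} and of Fact~\ref{decay} below. Inequality~\eqref{HBL} retains the variable curvature and treats several degrees at once. For $k\ge2$ it appears to be new even when $d=1$.

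The Gaussian case explains the shape of the statement. If $F=\sum F_m$ is the Hermite expansion, the two sides of~\eqref{HBL} are
$$\sum_m\min\Big(1,\frac m{k+1}\Big)\|F_m\|^2\qquad\text{and}\qquad\sum_m\frac m{k+1}\|F_m\|^2 .$$
For other weights the gradients of the orthogonal polynomials are no longer orthogonal. A transport map does not help, as it does not preserve polynomials. We proceed instead in three steps:
\begin{enumerate}
\item[i)] Let the weight evolve along the Ornstein--Uhlenbeck semigroup, and obtain differential inequalities for the $L^2$ norm and for the right-hand side of~\eqref{HBL}.
\item[ii)] Deduce from the first one, by the maximum principle in a half-plane, that the $L^2$ norm decays at least as fast as in the Gaussian case, in all degrees simultaneously.
\item[iii)] Integrate the second one along a suitable path of polynomials.
\end{enumerate}
The evolution in i) and, for $d=1$, the first differential inequality are due to Klartag and Putterman~\cite{KP}. In ii), convexity turns a rough bound at infinity into a sharp bound, an idea we borrow from Berndtsson and Lempert~\cite{BeL}.

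Section \S2 contains the preliminaries and the counterexample. In \S3 we prove Theorem~\ref{main} in a more general, anisotropic form, together with its optimality. In \S4 we return to Pr\'ekopa's theorem.

\section{N-log-concave weights}

We write elements of $\mathcal M_{d,n}(\R)\simeq(\R^d)^n$ by columns, $U=[u_1,\dots,u_n]$, and we set $\nabla F=[\partial_1F,\dots,\partial_nF]$. A matrix $g\in\matp$ acts on each column, and defines scalar products
$$\ip uv_g=\ip{gu}v\ \text{ on }\R^d,\qquad \ip UV_g=\sum_i\ip{u_i}{v_i}_g\ \text{ on }(\R^d)^n,$$
with norms $|\cdot|_g$. A symmetric $n\times n$ matrix $A$ acts by $(AU)_j=\sum_iA_{ji}u_i$, and this action is symmetric for $\ip\cdot\cdot_g$. If an operator $S$ is symmetric and nonnegative for $\ip\cdot\cdot_g$, we write $S\succeq0$ and, whether $S$ is invertible or not,
\begin{equation}\label{polar}
\ip{S^{-1}U}U_g:=\sup_W\big\{2\ip UW_g-\ip{SW}W_g\big\}\in[0,+\infty].
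\end{equation}

Now let $g:\R^n\to\matp$ be $C^2$. The space $L^2(g)$ is defined by $\int|F|_g^2\,dx<\infty$. At each point, the curvature of $g$ is the operator on $(\R^d)^n$ given by
$$(\curv^gU)_j=\sum_i\theta^g_{i,j}u_i,\qquad\theta^g_{i,j}=\partial_j(g^{-1}\partial_ig).$$
It is symmetric for $\ip\cdot\cdot_g$, because
\begin{equation}\label{form}
\ip{\curv^gU}V_g=\sum_{i,j}\ip{(\partial^2_{ij}g)u_i}{v_j}-\Big\langle g^{-1}\sum_i(\partial_ig)u_i\,,\sum_j(\partial_jg)v_j\Big\rangle .
\end{equation}
For a scalar function $\varphi$ we have
\begin{equation}\label{twist}
\curv^{e^{-\varphi}g}=\curv^g-\Hess\varphi .
\end{equation}

\begin{defi}[\cite{R,CE}]
The function $g$ is \emph{N-log-concave} if $\ip{\curv^gU}U_g\le0$ at every point and for every $U$. It is \emph{Griffiths log-concave} if this holds for $U$ of rank one.
\end{defi}

The weaker condition says that $g''\preceq g'g^{-1}g'$ along every line. With $M=g^{-1}$ we have $g''-g'g^{-1}g'=-g(M''-M'M^{-1}M')g$, so it is equivalent to
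\begin{equation}\label{dual}
M''\succeq M'M^{-1}M'\quad\text{along every line.}
\end{equation}

Call a $C^\infty$ function \emph{tame} if it and each of its derivatives are bounded by $Ce^{C|x|}$, where $C$ may depend on the derivative. Call a weight $h$ \emph{regular} if $h$ and $h^{-1}$ are tame. Throughout, $c$ and $C$ are positive constants that may change from line to line.

\begin{fact}\label{approx}
If $h:\R^n\to\matp$ is N-log-concave, then $|h(x)|\le Ce^{C|x|}$. Moreover, there are regular N-log-concave weights $h^\eps$, satisfying such a bound uniformly in $\eps$, that converge pointwise to $h$ together with their derivatives of order at most $2$.
\end{fact}

\begin{proof}
Let $M=h^{-1}$ and $\phi=\ip{M\xi}\xi$ with $|\xi|=1$. Along a line, the Cauchy--Schwarz inequality and~\eqref{dual} give $\phi'^2\le\phi\,\ip{M^{-1}M'\xi}{M'\xi}\le\phi\phi''$. So $\log\phi$ is convex and lies above its tangent at the origin. Hence $\phi\ge ce^{-C|x|}$ uniformly in $\xi$, which is the first claim.

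Let $\rho$ be the probability density proportional to $e^{-\sqrt{1+|x|^2}}$. Put $\rho_\eps=\eps^{-n}\rho(\cdot/\eps)$ and $h^\eps=h*\rho_\eps$ for small $\eps>0$. The uniform bound follows from $h^\eps(x)=\int h(x-\eps y)\rho(y)\,dy$. Since $|\partial^\beta\rho|\le C_\beta\rho$, the function $h^\eps$ is tame. Restricting the convolution to the values of $h$ on the unit ball gives $h^\eps\succeq c_\eps e^{-|x|/\eps}\id$, so its inverse is tame too. The function $(x,y)\mapsto\rho_\eps(x-y)h(y)$ is N-log-concave by~\eqref{twist}, and so is $h^\eps$ by Theorem~\ref{raufi}.

For the convergence at $x$, take $\chi\in C_c^\infty$ equal to $1$ on the unit ball around $x$. Then $(\chi h)*\rho_\eps\to\chi h$ in $C^2$. The derivatives of order at most $2$ of $((1-\chi)h)*\rho_\eps$ at $x$ are $O\big(\eps^{-n-2}\int_{|z|\ge1}e^{(C-1/\eps)|z|}dz\big)$, which tends to $0$.
\end{proof}

The next example is a real version of the universal quotient bundle over the projective plane, a classical instance of the gap between the two notions of curvature~\cite[Chapter VII]{D}.

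\begin{example}[No variance inequality for Griffiths weights]\label{griffiths}
Let $n=d=2$ and let $\gamma$ be the standard Gaussian measure. We construct Griffiths log-concave weights $h_p$ and bounded smooth functions $F_p$, for $p\ge2$, such that
\begin{equation}\label{blow}
\int|\nabla F_p|^2_{h_p}\,d\gamma\le Cp^2\qquad\text{and}\qquad\inf_{u\in\R^2}\int|F_p-u|^2_{h_p}\,d\gamma\ge ce^{p/4}.
\end{equation}

Take unit vectors $w_1,w_2,w_3$ with sum zero, let $v_i$ be $w_i$ rotated by $\pi/2$, and set
$$\ell_i(x)=\ip{w_i}x,\qquad M=\sum_ie^{\ell_i}w_iw_i^T,\qquad h=M^{-1}.$$
Along a line, the block matrix $\left(\begin{smallmatrix}M&M'\\M'&M''\end{smallmatrix}\right)$ is a sum of three nonnegative matrices of rank one. Its Schur complement is therefore nonnegative, which is~\eqref{dual}. Since $\det M=\frac34\sum_ie^{-\ell_i}$, we find
$$|u|_h^2=\sum_i\omega_i\ip{v_i}u^2,\qquad\tfrac49\,e^{\ell_i+\min_j\ell_j}\le\omega_i=\frac{e^{\ell_i}}{\det M}\le\tfrac43\,e^{\ell_i+\min_j\ell_j}.$$
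Let $S_i$ be the closed sector of half-angle $\pi/6$ around $w_i$. Outside these sectors two of the $\ell_j$ are nonnegative, so $\max_j\ell_j+\min_j\ell_j\le0$ and $h$ is bounded there. Choose a smooth bounded $F$, with bounded gradient, equal to $v_i$ on $S_i\cap\{|x|\ge1\}$ for each $i$. Then $|\nabla F|_h$ is bounded on $\R^2$, so $h_p=h(p\,\cdot)$ and $F_p=F(p\,\cdot)$ satisfy the first bound in~\eqref{blow}.

Given $u$, there is an $i$ with $\ip{v_i}u\le0$. On the disc of radius $1/8$ around $w_i$ we have $F_p=v_i$ and $\ell_i+\min_j\ell_j\ge1/4$, hence $|F_p-u|^2_{h_p}\ge\frac49e^{p/4}$. This gives the second bound.
\end{example}

\begin{rem}[Hermitian weights]
A Hermitian weight on $\C^d$ is a symmetric weight on $\R^{2d}$ with the same curvature form. The theorems of this note therefore cover Hermitian weights as well.
\end{rem}

\section{Higher order Brascamp--Lieb inequalities for N-log-concave weights}

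Fix $a=(a_1,\dots,a_n)\in(0,\infty)^n$. Let $A$ be the diagonal matrix with these entries, and $\gamma$ the probability measure with density proportional to $e^{-\ip{Ax}x/2}$. Let $h$ be N-log-concave on $\R^n$, and write $\|F\|^2=\int|F|_h^2\,d\gamma$ for the squared norm of $L^2(h\gamma)$.

By Fact~\ref{approx}, $|h|\,d\gamma\le C\,d\gamma'$ for a Gaussian measure $\gamma'$ of larger covariance. Hermite expansion for $\gamma'$ then shows that for every compactly supported $C^1$ function $F$ there are polynomials $P$ making
\begin{equation}\label{dense}
\int\big(|F-P|_h^2+|\nabla F-\nabla P|_h^2\big)\,d\gamma
\end{equation}
arbitrarily small. In particular, polynomials form a dense subspace of $L^2(h\gamma)$.

We give the monomial $x^\beta$ the degree $a\cdot\beta=\sum a_i\beta_i$, and let $\Lambda=\{a\cdot\beta\,;\ \beta\in\N^n\}$, where $0\in\N$. For $\lambda\in\Lambda$, let $\cP_\lambda$ be the span of the $x^\beta v$ with $a\cdot\beta\le\lambda$ and $v\in\R^d$. Let $\cH_\lambda$ be the subspace of $\cP_\lambda$ orthogonal in $L^2(h\gamma)$ to all $\cP_\mu$ with $\mu<\lambda$. Every $F\in L^2(h\gamma)$ has an orthogonal expansion
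$$F=\sum_{\lambda\in\Lambda}F_\lambda,\qquad F_\lambda\in\cH_\lambda .$$

\begin{theo}[Anisotropic form]\label{gen}
Let $h:\R^n\to\matp$ be N-log-concave. For every $\tau>0$ and every $C^1$ function $F\in L^2(h\gamma)$,
\begin{equation}\label{geneq}
\sum_{\lambda\in\Lambda}\min\Big(1,\frac\lambda\tau\Big)\|F_\lambda\|^2\le\int_{\R^n}\ip{(\tau-\curv^h)^{-1}\nabla F}{\nabla F}_h\,d\gamma .
\end{equation}
\end{theo}

This contains Theorem~\ref{main}. If $\kappa>0$, take $A=\kappa\,\id$, $\tau=(k+1)\kappa$, and $h$ such that $h\,d\gamma=g\,dx$. By~\eqref{twist}, $h$ is N-log-concave and $\tau-\curv^h=-\curv^g+k\kappa$. The left-hand sides agree because $E_m(F)=\sum_{\lambda>m\kappa}\|F_\lambda\|^2$. If $\kappa=0$, then \eqref{HBL} follows from~\eqref{BL} and $E_m\le E_0$.

\begin{cor}[Spectral comparison]
Under the same assumptions,
$$\sum_{\lambda\in\Lambda}\lambda\,\|F_\lambda\|^2\le\int|\nabla F|_h^2\,d\gamma .$$
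The self-adjoint operator on $L^2(h\gamma)$ defined by the closure of the right-hand side on $C_c^\infty$ has discrete spectrum. Its eigenvalues, in increasing order, dominate term by term the numbers $a\cdot\beta$, $\beta\in\N^n$, each repeated $d$ times.
\end{cor}

\begin{proof}
Multiply~\eqref{geneq} by $\tau$, use $\tau(\tau-\curv^h)^{-1}\preceq1$, and let $\tau\to\infty$. Then apply the min-max principle, noting that $\dim\cH_\lambda=d\cdot\#\{\beta\,;\ a\cdot\beta=\lambda\}$.
\end{proof}

For $d=1$, the statement about eigenvalues is Milman's theorem~\cite{M}.

\begin{proof}[Proof of Theorem~\ref{gen}]
Denote the right-hand side of~\eqref{geneq} by $\cB(F)$, and assume it is finite. We first make two reductions, both based on $(\tau-\curv^h)^{-1}\preceq1/\tau$.

Both sides of~\eqref{geneq} are continuous for the norm $(\|F\|^2+\cB(F))^{1/2}$. If $\chi\in C_c^\infty$ equals $1$ near the origin, then $\chi(\cdot/r)F\to F$ in this norm as $r\to\infty$: the term containing $\nabla\chi$ has norm $O(\|F\|/r)$, and dominated convergence handles the others. By~\eqref{dense}, we may thus assume that \emph{$F$ is a polynomial}.

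Next replace $h$ by the weights $h^\eps$ of Fact~\ref{approx}, and let $\eps\to0$. The right-hand side converges by dominated convergence. So does the left-hand side, which is a continuous function of finitely many moments of the weight. We may thus assume that \emph{$h$ is regular}.

Let $L=\frac12(\Delta-\sum_i a_ix_i\partial_i)$, acting entrywise, with semigroup
$$P_sf(x)=\int f\big(e^{-sA/2}x+(\id-e^{-sA})^{1/2}y\big)\,d\gamma(y).$$
For $s\ge0$ and any polynomial $F$, set
$$h_s=P_sh,\qquad R=-\curv^{h_s},\qquad Q_sF=h_s^{-1}P_s(hF).$$
For $s>0$ the kernel of $P_s$ with respect to Lebesgue measure is log-concave on $\R^{2n}$. Hence $R\succeq0$, by~\eqref{twist} and Theorem~\ref{raufi}. The argument of $f$ in the formula for $P_s$ has norm at most $|x|+|y|$, so the regularity of $h$ gives
\begin{equation}\label{lower}
h_s(x)\succeq ce^{-C|x|}\,\id\qquad\text{uniformly in }s\ge0 .
\end{equation}
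We abbreviate $\ip\cdot\cdot_{h_s}$ and $|\cdot|_{h_s}$ to $\ip\cdot\cdot_s$ and $|\cdot|_s$, and define two symmetric forms on polynomials:
$$\cN_s(F,G)=\int\ip{Q_sF}{Q_sG}_s\,d\gamma,\qquad\cB_s(F,G)=\int\ip{(\tau+R)^{-1}\nabla Q_sF}{\nabla Q_sG}_s\,d\gamma .$$
We write $\cN_s(F)$ for $\cN_s(F,F)$, and likewise for the other forms. Thus $\cN_0(F)=\|F\|^2$ and $\cB_0(F)=\cB(F)$.

The functions of $(s,x)$ used below are built from polynomials and from images of tame functions under $P_s$, by differentiation, sums, products, and inversion of matrices that satisfy a bound like~\eqref{lower}. They are therefore tame in $x$, locally uniformly in $s\ge0$, and so are their $s$-derivatives. This justifies all integrations by parts against $\gamma$, as well as the formula
\begin{equation}\label{dds}
\frac d{ds}\int q\,d\gamma=\int\Box q\,d\gamma,\qquad\text{where }\ \Box:=\partial_s-L .
\end{equation}

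We shall use three rules for $\Box$. The first two are
\begin{equation}\label{rules}
\Box(XY)=(\Box X)Y+X\,\Box Y-\sum_i\partial_iX\,\partial_iY,\qquad\Box\,\partial_j=\partial_j\Box-\tfrac12a_j\partial_j .
\end{equation}
The third concerns a symmetric positive definite matrix function $M$, a vector function $z$, and $w=M^{-1}z$:
\begin{equation}\label{chain}
\Box\ip{M^{-1}z}z=2\ip{\Box z}w-\ip{(\Box M)w}w-\sum_i\ip{M\partial_iw}{\partial_iw}.
\end{equation}
Indeed, a first derivative of $\ip{M^{-1}z}z$ equals $2\ip{\partial z}w-\ip{(\partial M)w}w$. Differentiating again produces the extra term $2\ip{\partial z-(\partial M)w}{\partial w}=2\ip{M\partial w}{\partial w}$.

\begin{fact}\label{evol}
Let $U=\nabla Q_sF$, and regard $h_sR$ as a symmetric matrix on $(\R^d)^n$. Then
$$\Box(h_sU)=-h_s\big(R+\tfrac12A\big)U,$$
and for every $W\in(\R^d)^n$,
$$\ip{\Box(h_sR)\,W}W=-|RW|_s^2-\ip{AW}{RW}_s .$$
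\end{fact}

\begin{proof}[Proof of the Fact]
Let $f=Q_sF$ and $\Gamma_i=h_s^{-1}\partial_ih_s$. From $\Box h_s=0$, $\Box(h_sf)=0$ and~\eqref{rules} we get $\Box f=\sum_i\Gamma_i\partial_if$. Differentiating,
$$\Box\,\partial_jf=\sum_i\theta^{h_s}_{i,j}\partial_if+\sum_i\Gamma_i\partial^2_{ij}f-\tfrac12a_j\partial_jf .$$
In $\Box(h_s\partial_jf)$ the second sum cancels against the cross term of the product rule. This gives the first formula.

For a constant $W$, put $z=\sum_i(\partial_ih_s)w_i$. By~\eqref{form},
$$\ip{h_sRW}W=\ip{h_s^{-1}z}z-\sum_{i,j}\ip{(\partial^2_{ij}h_s)w_i}{w_j}.$$
We have $\Box\,\partial_ih_s=-\frac12a_i\partial_ih_s$ and $\Box\,\partial^2_{ij}h_s=-\frac12(a_i+a_j)\partial^2_{ij}h_s$. Also $\nabla(h_s^{-1}z)=-RW$, by the definition of the curvature. So~\eqref{chain} gives
$$\Box\ip{h_sRW}W=-\Big\langle\sum_ia_i(\partial_ih_s)w_i\,,h_s^{-1}z\Big\rangle-|RW|_s^2+\sum_{i,j}a_i\ip{(\partial^2_{ij}h_s)w_i}{w_j}.$$
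By~\eqref{form} again, the first and last terms add up to $-\ip{AW}{RW}_s$.
\end{proof}

We also need the Bochner inequality, for fields that need not be gradients.

\begin{fact}\label{bochner}
If $W:\R^n\to(\R^d)^n$ and $f:\R^n\to\R^d$ are tame, then
$$\int\Big(\sum_i|\partial_iW|_s^2+\ip{(R+A)W}W_s\Big)d\gamma\ \ge\ 2\int\ip W{\nabla f}_s\,d\gamma-\int|f|_s^2\,d\gamma .$$
\end{fact}

\begin{proof}[Proof of the Fact]
The adjoint of $\partial_i$ in $L^2(h_s\gamma)$ is $\partial_i^*=-\partial_i-h_s^{-1}\partial_ih_s+a_ix_i$, and $\partial_j\partial_i^*-\partial_i^*\partial_j=-\theta^{h_s}_{i,j}+a_i\delta_{ij}$. With $D=\sum_i\partial_i^*w_i$ we therefore have
$$\int|D|_s^2\,d\gamma=\int\Big(\sum_{i,j}\ip{\partial_jw_i}{\partial_iw_j}_s+\ip{(R+A)W}W_s\Big)d\gamma .$$
The double sum is at most $\sum_i|\partial_iW|_s^2$. It remains to use $|D|_s^2\ge2\ip Df_s-|f|_s^2$ and $\int\ip Df_s\,d\gamma=\int\ip W{\nabla f}_s\,d\gamma$.
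\end{proof}

We can now complete step i). Primes on $\cN_s$ and $\cB_s$ denote derivatives in $s$.

\begin{fact}\label{diff}
For all polynomials $F,G$ and all $s\ge0$,
\begin{gather}
\cN_s''(F)+2\cN_s'(F,G)+\cN_s(G)\ge0,\label{first}\\
\cB_s'(F)-\cN_s'(F)\le\tau\big[\cB_s(F)-2\cB_s(F,G)+\cN_s(G)\big].\label{second}
\end{gather}
\end{fact}

\begin{proof}[Proof of the Fact]
Let $U=\nabla Q_sF$. We apply~\eqref{dds} and~\eqref{chain} three times. The choice $M=h_s$, $z=h_sQ_sF$ gives, after polarization,
\begin{equation}\label{Nprime}
\cN_s'(F,G)=-\int\ip U{\nabla Q_sG}_s\,d\gamma .
\end{equation}
The choice $M=h_s$, $z=h_sU$ and Fact~\ref{evol} then give
$$\cN_s''(F)=\int\Big(\sum_i|\partial_iU|_s^2+\ip{(2R+A)U}U_s\Big)d\gamma .$$
As $R\succeq0$, inequality~\eqref{first} follows from Fact~\ref{bochner} with $W=U$ and $f=Q_sG$.

Finally take $M=h_s(\tau+R)$ and $z=h_sU$. Put $W=(\tau+R)^{-1}U$ and $q=\ip UW_s$, so that $\cB_s(F)=\int q\,d\gamma$. By Fact~\ref{evol}, and then by $U=\tau W+RW$ and $R\succeq0$,
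\begin{align*}
\Box q&=-\ip{(2R+A)U}W_s+|RW|_s^2+\ip{AW}{RW}_s-\sum_i\ip{(\tau+R)\partial_iW}{\partial_iW}_s\\
&\le-2\tau\ip{RW}W_s-|RW|_s^2-\tau\ip{AW}W_s-\tau\sum_i|\partial_iW|_s^2 .
\end{align*}
Adding $|U|_s^2=\tau q+\tau\ip{RW}W_s+|RW|_s^2$, we obtain
$$\Box q+|U|_s^2\le\tau q-\tau\Big(\sum_i|\partial_iW|_s^2+\ip{(R+A)W}W_s\Big).$$
We integrate, and use~\eqref{Nprime} and Fact~\ref{bochner} with $f=Q_sG$. This gives~\eqref{second}, since $\int\ip W{\nabla Q_sG}_s\,d\gamma=\cB_s(F,G)$.
\end{proof}

Step ii) is the following estimate. The spaces $\cH_\lambda$ need not be orthogonal for $\cN_s$ when $s>0$, so it says more than a bound on each of them.

\begin{fact}\label{decay}
For every polynomial $F$ and every $s\ge0$,
$$\cN_s(F)\le\sum_\lambda e^{-\lambda s}\|F_\lambda\|^2 .$$
\end{fact}

\begin{proof}[Proof of the Fact]
We start with a rough bound. The components of $hF_\lambda$ are orthogonal in $L^2(\gamma)$ to the monomials $x^\beta$ with $a\cdot\beta<\lambda$, hence to the corresponding Hermite polynomials $H_\beta$ of $\gamma$. Since $P_sH_\beta=e^{-s\,a\cdot\beta/2}H_\beta$, we get $\|P_s(hF_\lambda)\|_{L^2(\gamma)}\le Ce^{-\lambda s/2}$. By Nelson's hypercontractivity theorem~\cite{Ne}, $P_{s_0}$ is a contraction from $L^2(\gamma)$ to $L^4(\gamma)$ when $s_0\min_i a_i=\log3$. Together with~\eqref{lower}, this gives, for $s\ge s_0$,
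\begin{equation}\label{rough}
\cN_s(F_\lambda)\le\|h_s^{-1}\|_{L^2(\gamma)}\,\|P_s(hF_\lambda)\|^2_{L^4(\gamma)}\le Ce^{-\lambda s}.
\end{equation}
By continuity, the final bound holds for all $s\ge0$ with a larger $C$.

Extend $\cN_s$ to a Hermitian form on polynomials with complex coefficients. On the half-plane $\re\zeta\ge0$, define the finite sum $\Phi$ and the function $u$ by
$$\Phi(\zeta)=\sum_\lambda e^{\lambda\zeta/2}F_\lambda,\qquad u(\zeta)=\cN_{\re\zeta}\big(\Phi(\zeta)\big).$$
As $\Phi$ is holomorphic, we have, with $s=\re\zeta$,
$$\Delta u=\cN_s''(\Phi)+4\re\cN_s'(\Phi,\Phi')+4\cN_s(\Phi').$$
This is nonnegative by~\eqref{first}, applied to the real and imaginary parts of the pair $(\Phi,2\Phi')$. So $u$ is subharmonic. It is continuous up to the boundary, bounded by~\eqref{rough}, and equal to $\sum\|F_\lambda\|^2$ on the imaginary axis. The maximum principle for bounded subharmonic functions in a half-plane yields
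$$\cN_s\Big(\sum_\lambda e^{\lambda s/2}F_\lambda\Big)\le\sum_\lambda\|F_\lambda\|^2 .$$
For a given $s$, apply this to the polynomial $\sum e^{-\lambda s/2}F_\lambda$.
\end{proof}

We come to step iii). Let $s\mapsto X(s)$ be a smooth path of polynomials of bounded degree, with velocity $\dot X$, and put $\psi(s)=\cB_s(X(s))-\cN_s(X(s))$. We apply~\eqref{second} to $X$ and $G=\frac12X+\frac1\tau\dot X$. With this choice the terms in $\cB_s$ cancel:
\begin{align}
\psi'&\le\tau\big[\cB_s(X)-2\cB_s(X,G)+\cN_s(G)\big]+2\cB_s(X,\dot X)-2\cN_s(X,\dot X)\notag\\
&=\frac1\tau\,\cN_s\Big(\dot X-\frac\tau2X\Big).\label{psi}
\end{align}
Given the polynomial $F$ and $\eta>0$, take
$$X(s)=\sum_\lambda e^{(\tau/2-b_\lambda)s}F_\lambda,\qquad b_\lambda=(\tau-\lambda)_++\eta ,$$
and note that $r_\lambda:=2b_\lambda+\lambda-\tau=|\tau-\lambda|+2\eta$ is positive. From Fact~\ref{decay}, \eqref{psi} and $\cB_s\ge0$ we get
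$$\psi'(s)\le\frac1\tau\sum_\lambda b_\lambda^2\,e^{-r_\lambda s}\|F_\lambda\|^2,\qquad\psi(s)\ge-\sum_\lambda e^{-r_\lambda s}\|F_\lambda\|^2 .$$
The second bound shows that $\liminf_{s\to\infty}\psi(s)\ge0$. Integrating the first one over $[0,\infty)$, we find
$$\cB(F)-\|F\|^2=\psi(0)\ge-\sum_\lambda\frac{b_\lambda^2}{\tau r_\lambda}\|F_\lambda\|^2 .$$
As $\eta\to0$, the ratio $b_\lambda^2/(\tau r_\lambda)$ tends to $(1-\lambda/\tau)_+$. This proves~\eqref{geneq}.
\end{proof}

We now show that the coefficients cannot be improved.

\begin{prop}\label{opt}
Fix $n,d,a,\tau$, and let $\omega:\Lambda\to[0,\infty)$ be nondecreasing. If~\eqref{geneq} holds for all $h$ and $F$ with $\omega(\lambda)$ in place of $\min(1,\lambda/\tau)$, then $\omega(\lambda)\le\min(1,\lambda/\tau)$ for every $\lambda\in\Lambda$.
\end{prop}

\begin{proof}
Fix a unit vector $v\in\R^d$. Taking $h=\id$ and $F=H_\beta v$ with $a\cdot\beta=\lambda$ gives $\omega(\lambda)\le\lambda/\tau$.

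Next take $\varphi=e^{px_1}$, $h=e^{-\varphi}\id$ and $F=\varphi v$, and let $p\to\infty$. The change of variable $t=e^{px_1}$ shows, with $c_1=\sqrt{a_1/2\pi}$, that
$$\cB(F)=\int\frac{p^2\varphi^2}{\tau+p^2\varphi}\,e^{-\varphi}d\gamma\le\int\varphi e^{-\varphi}d\gamma\sim\frac{c_1}p,\qquad\|F\|^2=\int\varphi^2e^{-\varphi}d\gamma\sim\frac{c_1}p .$$
It also shows that the scalar product of $F$ with a fixed polynomial is $O(1/p)$. The Gram matrix of the monomial basis of $\cP_\lambda$ converges to the one for $\gamma$ restricted to $\{x_1<0\}$, which is invertible. So the projection of $F$ on $\cP_\lambda$ has squared norm $O(p^{-2})$. Since $\omega$ is nondecreasing, $\omega(\lambda)\big(\|F\|^2-O(p^{-2})\big)\le\cB(F)$, and hence $\omega(\lambda)\le1$.
\end{proof}

For $\kappa>0$, a combination $\sum c_mE_m$ corresponds to $\omega(m\kappa)=c_0+\dots+c_{m-1}$, and we obtain the optimality stated in the introduction. For $\kappa=0$ the right-hand side of~\eqref{HBL} does not depend on $k$, and that statement is to be read with $k=0$. The case $A=\id$, $\tau=1$ of the Proposition then forces $\sum c_m\le1$, so that $\sum c_mE_m\le E_0$.

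\section{A higher order matrix valued Pr\'ekopa inequality}

We now insert Theorem~\ref{main} into the computation by which Cordero-Erausquin derives Theorem~\ref{raufi} from~\eqref{BL}. Joint log-concavity is then needed only after multiplication by a Gaussian in the integrated variables, at the price of an error term that involves finitely many moments.

Let $g:\R^{n_0+n_1}\to\matp$ be $C^2$, with variables $(t,y)$. We assume that $g$, its $t$-derivatives of order at most $2$, and the matrices $(\partial_{t_i}g)g^{-1}(\partial_{t_i}g)$ are bounded, locally uniformly in $t$, by an integrable function of $y$. Put $\alpha(t)=\int g(t,y)\,dy$.

\begin{theo}\label{prek}
Fix $t\in\R^{n_0}$, $\kappa\ge0$ and an integer $k\ge0$. Assume that $-\curv^{g(t,\cdot)}\succeq\kappa$ on $\R^{n_1}$, and that the curvature of $e^{-k\kappa|y|^2/2}g$, in all the variables, is nonpositive at $(t,y)$ for every $y$. For $V=[v_1,\dots,v_{n_0}]$, let $F(y)=\sum_i(g^{-1}\partial_{t_i}g)(t,y)\,v_i$. Then, at $t$,
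\begin{equation}\label{prekeq}
\ip{\curv^\alpha V}V_\alpha\le\frac1{k+1}\sum_{m=1}^k\big(E_0(F)-E_m(F)\big),
\end{equation}
where the $E_m$ refer to the weight $g(t,\cdot)$. In particular, $\curv^\alpha(t)\preceq0$ if $k=0$, or if $\kappa>0$ and
\begin{equation}\label{moments}
\int y^\beta\,\partial_{t_i}g\,dy=\Big(\int y^\beta g\,dy\Big)\alpha^{-1}\partial_{t_i}\alpha\qquad\text{for all $i$ and all }|\beta|\le k .
\end{equation}
\end{theo}

The case $k=0$ is Raufi's theorem, under our integrability assumptions. Condition~\eqref{moments} expresses that the normalized moments $(\int y^\beta g\,dy)\,\alpha^{-1}$ are stationary at $t$. For $k=1$ it holds whenever $g$ is even in $y$.

\begin{proof}
Let $T(y)$ be the value of the curvature form of $g$ on $[V,0]$ at $(t,y)$. As in~\cite[\S4]{CE}, formula~\eqref{form} for $\alpha$ and for $g$ gives
$$\ip{\curv^\alpha V}V_\alpha=\int T\,dy+\int|F|_g^2\,dy-\Big\langle\alpha^{-1}\!\int gF\,dy\,,\int gF\,dy\Big\rangle=\int T\,dy+E_0(F).$$
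The mixed block of $\curv^g$ sends $V$ to $\nabla F$. Testing the second hypothesis on $[V,W]$, we therefore get
$$T+2\ip{\nabla F}W_g-\ip{(-\curv^{g(t,\cdot)}+k\kappa)W}W_g\le0\qquad\text{for every }W .$$
By~\eqref{polar} and Theorem~\ref{main}, $\int T\,dy\le-\frac1{k+1}\sum_{m=0}^kE_m(F)$, which proves~\eqref{prekeq}.

Under~\eqref{moments}, the function $F-\alpha^{-1}\int gF\,dy$ is orthogonal to all polynomials of degree at most $k$. Hence $E_m(F)=E_0(F)$ for $m\le k$.
\end{proof}

\begin{rem}[The exponent $k\kappa$ is optimal]
Let $d=n_0=n_1=\kappa=1$ and $k\ge1$. Let $H$ be the Hermite polynomial of degree $k+1$ with norm $1$ for the standard Gaussian measure. For $k+1<b<(k+1)^2$, put
$$g(t,y)=\exp\Big(-\frac{y^2}2+tH(y)-\frac{t^2H'(y)^2}{2b}\Big).$$
For large $|y|$ the last two terms add up to at most $bH^2/(2H'^2)\sim by^2/(2(k+1)^2)$, so the integrability assumptions hold. At $t=0$, condition~\eqref{moments} is satisfied and $e^{-(b-1)y^2/2}g$ has nonpositive curvature. Yet $(\log\alpha)''(0)=1-(k+1)/b>0$.
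\end{rem}

We end with a matrix version of the (B)-theorem of~\cite{CFM}.

\begin{cor}
If $h:\R^n\to\matp$ is even and N-log-concave, then
$$t\longmapsto\int_{\R^n}h(e^{t_1}y_1,\dots,e^{t_n}y_n)\,e^{-|y|^2/2}\,dy$$
is N-log-concave on $\R^n$.
\end{cor}

\begin{proof}
The hypotheses on $h$ are invariant under linear changes of variables, so it suffices to work at $t=0$. Up to the factor $e^{-\sum t_i}$, which does not affect the curvature, our function is the marginal of $g=e^{-\varphi}h(y)$, where $\varphi=\frac12\sum_i e^{-2t_i}y_i^2$. The integrability assumptions follow from Fact~\ref{approx}. At $t=0$, the Hessian of $\varphi+|y|^2/2$ is the direct sum of the nonnegative blocks
$$\begin{pmatrix}2y_i^2&-2y_i\\-2y_i&2\end{pmatrix}.$$
Since $g$ is even in $y$, Theorem~\ref{prek} applies with $k=\kappa=1$.
\end{proof}

\end{document}
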